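\documentclass[a4paper,11pt]{amsart}

\usepackage[a4paper,margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{fact}{Fact}[section]
\newtheorem{thm}[fact]{Theorem}
\newtheorem{lemma}[fact]{Lemma}
\newtheorem{definition}[fact]{Definition}
\newtheorem{question}[fact]{Question}

\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\lh}{\mathrm{lh}}
\newcommand{\crit}{\mathrm{crit}}
\newcommand{\wfp}{\mathrm{wfp}}
\newcommand{\Col}{\mathrm{Col}}

\title[A short proof of the characterization of the recognizable closure]
{Recognizing mice by their rivals: A short proof of the characterization of the recognizable closure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose that $M_1^{\#}$ exists and is $\omega_1+1$-iterable, and let $M^\infty$ be the model left behind when the least measure of $M_1$ is iterated out of the universe. By a theorem of Carl, Schlicht and Welch, a subset of a countable ordinal $\alpha$ belongs to the recognizable closure for subsets of $\alpha$ exactly if it belongs to $M^\infty$. We give a simpler proof, which uses neither $\Pi^1_2$-iterability nor any other weak form of iterability. It rests on two observations.
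\begin{itemize}
\item A definable subset of a countable ordinal is recognizable if no transitive model containing it believes that another set satisfies the definition.
\item A $1$-small mouse in a transitive model can be compared with every $1$-small premouse which that model believes to be a mouse.
\end{itemize}
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

A machine which runs for a transfinite time may be able to identify a set that it cannot produce. Hamkins and Lewis discovered this for Infinite Time Turing Machines \cite{HaLe}. The gap is particularly wide for the Ordinal Turing Machines (OTMs) of Koepke \cite{Ko} and Dawson \cite{Da}. With ordinal parameters these machines compute only constructible sets, and yet they recognize $0^{\#}$.

Carl, Schlicht and Welch \cite{CSW} determined the extent of this phenomenon for subsets of a countable ordinal $\alpha$. Let $\CC_\alpha$ consist of those sets which can be reached from $\emptyset$ by finitely many steps of relative recognizability among subsets of $\alpha$. Their main theorem is that
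\[
\CC_\alpha=\mathcal P(\alpha)\cap M^\infty
\]
if $M_1^{\#}$ exists and is $\omega_1+1$-iterable. The inclusion from left to right is a quick application of genericity iterations. The work lies in recognizing sufficiently many levels $P$ of $M^\infty$.

A machine cannot test whether its input is iterable. The established remedy is to test a weaker property, the $\Pi^1_2$-iterability of Steel \cite{St95}. Recent versions of this method appear in \cite[Section 2.3]{Sch1} and \cite[Section 5]{Sch2}. In \cite[Section 4.1]{CSW}, $P$ is accordingly compared with an arbitrary $\Pi^1_2$-iterable premouse, and short and maximal iteration trees are treated by separate fine structural arguments.

We do not test the input for iterability at all. Our machine rejects its input if some transitive model contains both the input and a \emph{rival}, that is, a different premouse of the right kind which is iterable in that model. Every wrong input is then rejected for a trivial reason: $P$ is a rival in any sufficiently large $V_\theta$. It only remains to show that $P$ has no rival. For this we compare two premice which both have ordinary iteration strategies, one in $V$ and the other in a countable model. As long as they disagree, the disagreement itself supplies a set which identifies the next branch. So we need no partially well-founded substitutes for correct branches, no $Q$-structures and no distinction between short and maximal trees.

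To our knowledge this test is new. Several other ingredients are not. Recovering a unique branch by absoluteness is a standard technique, see \cite[Section 2]{St96}. Lemma \ref{upper} is essentially the argument of \cite{CSW}. We also take from \cite{CSW} the use of levels which satisfy $\ZFC^-$ and have a largest cardinal but no measurable cardinal, together with the idea behind Lemma \ref{equal} that a one-sided comparison of such levels is linear and can be carried out internally. We choose smaller levels than are used there, so that the recognized set is a subset of $\alpha$ itself rather than of a larger countable ordinal. No result of \cite{CSW} is assumed.

Section 2 contains the test for recognizability and states the three textbook theorems on iteration trees that we need. The theorem is proved in Section 3.

\section{Definitions and background}

\subsection{Recognizability}

\begin{definition}
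Suppose that $x,y\subseteq\alpha$.
\begin{enumerate}[label=(\roman*),leftmargin=2pc]
\item $x$ is \emph{recognizable from $y$} if some OTM-program with the oracle $y$ and finitely many ordinal parameters halts on every input $z\subseteq\alpha$ and accepts only $z=x$. It is \emph{recognizable} if this holds for $y=\emptyset$.
\item $x$ is in the \emph{recognizable closure} $\CC_\alpha$ if there are subsets $x=x_0,\dots,x_n=\emptyset$ of $\alpha$ such that $x_i$ is recognizable from $x_{i+1}$ for all $i<n$.
\end{enumerate}
\end{definition}

By pairing, one can use a single ordinal parameter for all steps in (ii), as is required in \cite{CSW}.

We need two properties of OTMs. Computations are absolute between inner models, and an OTM with oracles $y,z$ and parameters $\theta,\vec\beta$ can decide whether $L_\theta[y,z]\models\varphi(y,z,\vec\beta)$ (see \cite{Ko}, and \cite{CS} for oracles). By the reflection theorem, there is a $\theta$ such that $L_\theta[y,z]$ and $L[y,z]$ agree on this statement for all $z\subseteq\alpha$. Hence for any formula $\varphi$:
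\begin{itemize}[leftmargin=2pc]
\item[$(*)$] If $x$ is the only $z\subseteq\alpha$ with $L[y,z]\models\varphi(y,z,\vec\beta)$, then $x$ is recognizable from $y$.
\end{itemize}
In particular, every $x\subseteq\alpha$ in $L[y]$ is recognizable from $y$ by its position in the canonical well-order.

By a \emph{model} $W$ we mean a transitive set which satisfies a fixed finite fragment of $\ZFC$, large enough for the standard facts about forcing, absoluteness and iteration trees used below. The next lemma is our test.

\begin{lemma}\label{test}
Suppose that $z\subseteq\alpha\leq\gamma<\omega_1$ and that $\psi(z,\gamma)$ holds. Suppose that no countable model $W$ with $z,\gamma\in W$ satisfies $\psi(u,\gamma)$ for any $u\neq z$. Then $z$ is recognizable.
\end{lemma}

\begin{proof}
For $v\subseteq\alpha$, let $\sigma(v,\gamma)$ be the $\Sigma_1$-statement that some model $W$ with $v,\gamma\in W$ satisfies $\psi(u,\gamma)$ for some $u\neq v$. If $v\neq z$, then $\sigma(v,\gamma)$ holds by the reflection theorem, with $u=z$. By the assumption and the L\"owenheim--Skolem theorem, $\sigma(z,\gamma)$ fails.

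Let $g$ be $\Col(\omega,\gamma)$-generic over $V$. Both $V$ and $L[v][g]$ are inner models of $V[g]$ in which $v$ and $\gamma$ are hereditarily countable, so they agree on $\sigma(v,\gamma)$ by Shoenfield absoluteness. Thus $z$ is the only $v\subseteq\alpha$ such that $\Col(\omega,\gamma)$ forces $\neg\sigma(v,\gamma)$ over $L[v]$. Now apply $(*)$.
\end{proof}

\subsection{Iteration trees}

We use the premice of \cite{MiSt,St10}. The initial segment of $M$ of height $\lambda$ is $M|\lambda$, and $M\|\lambda$ is the same structure without its top extender. An extender of $M$ is \emph{total} if it measures all subsets of its critical point in $M$.

A \emph{tree} is a normal iteration tree with well-founded models $M_i$ and extenders $E_i$. Thus the indices $\lh(E_i)$ increase, and $E_j$ is applied to the longest possible initial segment of $M_i$, where $i$ is least with $\crit(E_j)<\nu(E_i)$. If this segment is proper, we speak of a \emph{drop}. Branches are required to have only finitely many drops. If $i<j$, then $\lh(E_i)$ is a cardinal of $M_j$ and $M_j|\lh(E_i)=M_i\|\lh(E_i)$. A \emph{mouse} is a countable sound premouse which is $\omega_1+1$-iterable for such trees.

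A \emph{coiteration} is a pair of trees formed by iterating away least disagreements, with any choice of well-founded cofinal branches at limits. It \emph{terminates} if one of the last models is an initial segment of the other. The proof of the comparison lemma consists of the following two statements, neither of which involves iterability.

\begin{fact}[{\cite[proof of Theorem 3.11]{St10}}]\label{comparison}
Consider a coiteration of two countable sound premice.
\begin{enumerate}[label=(\arabic*),leftmargin=2pc]
\item It does not have length $\omega_1+1$.
\item If it terminates, then on one of the sides the main branch has no drop and the last model is an initial segment of the last model on the other side.
\end{enumerate}
\end{fact}

Suppose that $T$ has limit length. Let $\delta=\delta(T)=\sup_i\lh(E_i)$ and $M(T)=\bigcup_i M_i\|\lh(E_i)$. We call $A\subseteq\delta$ \emph{reflected in $M(T)$} if there is some $\kappa<\delta$ such that for every $\nu<\delta$, some extender $E$ over $M(T)$ with $E\in M(T)$ and $\crit(E)=\kappa$ satisfies $i_E(\kappa)>\nu$ and $i_E(A\cap\kappa)\cap\nu=A\cap\nu$. Let $M_b$ denote the direct limit along a cofinal branch $b$. The bounded subsets of $\delta$ in $M_b$ all lie in $M(T)$. So $\delta$ is Woodin in a level of $M_b$ above $\delta$ exactly if all subsets of $\delta$ in that level are reflected in $M(T)$.

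\begin{fact}[{Martin--Steel \cite{MaSt}, see \cite[Theorem 6.10]{St10}}]\label{branches}
If $A\subseteq\delta(T)$ is not reflected in $M(T)$, then $T$ has at most one cofinal branch $b$ such that $\delta(T)$ and $A$ lie in the well-founded part $\wfp(M_b)$.
\end{fact}

A premouse $M$ is \emph{$1$-small} if for each of its extenders $E$, there is no Woodin cardinal in $M|\crit(E)$. This property is preserved by iteration. It has the following consequence.
\begin{itemize}[leftmargin=2pc]
\item[$(**)$] If $M$ is $1$-small and has an extender $E$ with index $\lambda$, then $M\|\lambda$ has no Woodin cardinal.
\end{itemize}
Indeed, by coherence such a cardinal would be Woodin in the ultrapower of $M\|\lambda$ by $E$, where it lies below the image of $\crit(E)$. So $M|\crit(E)$ would have a Woodin cardinal.

From now on, we assume that $M_1^{\#}$ exists and is $\omega_1+1$-iterable.

\begin{definition}
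Let $M^\xi$ be the $\xi$-th iterate of $M_1^{\#}$ by its first total measure and the images of this measure. Let $\mu_\xi$ be the least measurable cardinal of $M^\xi$, and let $M^\infty=\bigcup_{\xi\in\Ord}M^\xi|\mu_\xi$.
\end{definition}

The model $M^\infty$ is $1$-small, has no measurable cardinals and has the same reals as $M_1$. We use Woodin's genericity iterations in the following form.

\begin{fact}[{\cite[Theorem 7.14 and its proof]{St10}}]\label{genericity}
Suppose that $\xi<\omega_1$ and $r$ is a real. The iteration leading to $M^\xi$ can be continued, with total extenders and without drops, to a countable tree following the strategy for $M_1^{\#}$ such that $r$ is generic over the last model for its extender algebra. In that model, the size of this forcing is the Woodin cardinal.
\end{fact}

\section{The recognizable closure and $M^\infty$}

\subsection{The upper bound}

\begin{lemma}\label{upper}
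Suppose that $x,y\subseteq\alpha<\omega_1$, that $y\in M^\infty$ and that $x$ is recognizable from $y$. Then $x\in M^\infty$.
\end{lemma}

\begin{proof}
Apply Fact \ref{genericity} to $M^{\alpha+1}$ and a real coding $x$. Then iterate the top measure of the last model out of the universe. This yields an inner model $N$ such that $x\in N[G]$, where $G$ is generic for a forcing with only countably many subsets in $N$. All critical points used after $M^{\alpha+1}$ are at least $\mu_{\alpha+1}>\alpha$. Hence $N$ and $M^\infty$ have the same subsets of $\alpha$, and in particular $y\in N$.

Let $\dot x$ be a name for $x$. Some $p\in G$ forces that $\dot x$ is a subset of $\alpha$ which is accepted by the program recognizing $x$ from $y$. Every $q\leq p$ belongs to an $N$-generic filter $H\in V$, and $\dot x^H=x$ since computations are absolute. Therefore $x=\{\xi<\alpha\mid p\Vdash\xi\in\dot x\}\in N$.
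\end{proof}

\subsection{Mice in different models}

The next lemma is the main step towards the converse. Note that $P$ need not be iterable in $W$, and $N$ need not be iterable in $V$.

\begin{lemma}\label{coiterable}
Suppose that $W$ is a countable model and that $P,N\in W$ are $1$-small premice which are countable in $W$. Suppose that $P$ is a mouse in $V$ and $N$ is a mouse in $W$. Then in $V$ there is a terminating coiteration of $P$ and $N$.
\end{lemma}

\begin{proof}
Suppose not. Fix a strategy $\Sigma$ for $P$ in $V$ and a strategy $\Gamma$ for $N$ in $W$. Working in $W$, we build a coiteration with trees $T$ on $P$ and $U$ on $N$, where $U$ follows $\Gamma$. At a stage where $T$ has limit length, let $\delta=\delta(T)$ and let $S$ be the model reached at this stage on the side of $N$. Let $A$ be the first subset of $\delta$ in the canonical well-order of $S$ which is not reflected in $M(T)$. We continue $T$ with the cofinal branch $c$ such that $\delta,A\in\wfp(M_c)$. There is at most one such branch by Fact \ref{branches}.

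We show by induction that this construction succeeds at all stages up to and including $\omega_1^W$, and that $T$ follows $\Sigma$. This will contradict Fact \ref{comparison}(1) in $W$. The two strategies guarantee that all ultrapowers are well-founded, and $\Gamma$ provides the branches for $U$. So we only need to consider a stage where $T$ has limit length.

Let $b=\Sigma(T)$. Since no coiteration terminates, $M_b$ and $S$ have a least disagreement, say at the index $\lambda$. Thus $M_b\|\lambda=S\|\lambda$, and one of $M_b$, $S$ has an extender with index $\lambda$. Both agree with $M(T)$ below $\delta$. Neither has an extender with index $\delta$, as $M(T)$ has no largest cardinal. So $\lambda>\delta$, and by $(**)$, $\delta$ is not Woodin in $M_b\|\lambda=S\|\lambda$. It follows that $A$ exists and belongs to this common level. Hence $b$ is the only cofinal branch $c$ in $V$ with $\delta,A\in\wfp(M_c)$.

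It remains to see that $b\in W$. Take $g\in V$ generic over $W$ for a collapse which makes $T$ and $A$ countable. The existence of a branch $c$ as above is a true $\Sigma^1_1$-statement about a real coding $T$ and $A$. So $W[g]$ contains such a branch, and any such branch equals $b$. Thus $b$ is definable in $W[g]$ from $T,A\in W$, and $b\in W$ by the homogeneity of the collapse.
\end{proof}

\subsection{Plain mice}

We now describe levels of $M^\infty$ for which a terminating coiteration implies equality.

\begin{definition}
A premouse is \emph{plain} if it is passive and $1$-small, satisfies $\ZFC^-$, has a largest cardinal and has no measurable cardinal.
\end{definition}

Plainness is absolute for models. A plain premouse is sound and has no total extenders.

\begin{lemma}\label{drop}
Suppose that $T$ is a nontrivial tree on a plain premouse $N$ and that $\rho$ is the cardinality of $\lh(E_0)$ in $N$. Then all critical points in $T$ are at least $\rho$, and every extender which is applied to $N$ causes a drop.
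\end{lemma}

\begin{proof}
An index in $N$ is not a cardinal of $N$, so $\rho<\lh(E_0)$. For every $\kappa<\rho$, no extender of $N$ with critical point $\kappa$ has index above $(\kappa^+)^N$, since it would be total. This property passes to initial segments. It is preserved by iteration maps with critical point at least $\rho$, as these fix $\kappa$ and $(\kappa^+)^N$. Since all $E_i$ have indices above $\rho$, it follows by induction that $M_i$ has this property and that $\crit(E_i)\geq\rho$.

An extender which is applied to $N$ measures only sets in $N\|\lh(E_0)$. These do not include the subsets of $\rho$ in $N$ which code $\lh(E_0)$, so there is a drop.
\end{proof}

\begin{lemma}\label{equal}
Suppose that $M$ and $N$ are plain premice of the same countable height $\gamma$ which have a terminating coiteration. Then $M=N$.
\end{lemma}

\begin{proof}
By Lemma \ref{drop}, the side given by Fact \ref{comparison}(2) does not move. So we can assume that $N$ is an initial segment of the last model of a tree $T$ on $M$. Let $\theta$ be least such that $M_\theta$ is the last model or $\lh(E_\theta)\geq\gamma$. Then $M_\theta\|\gamma=N$. If $\theta=0$ we are done, so suppose that $\theta>0$.

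Let $i<\theta$, $\kappa_i=\crit(E_i)$ and $\lambda_i=\lh(E_i)$. Then $\lambda_i$ is a cardinal of $N$. By acceptability, a total extender of $M_i\|\lambda_i=N|\lambda_i$ would be total in $N$, so there is none. This has two consequences. Firstly, if $E_i$ is total in $M_i$, then it is the first total extender of $M_i$. Secondly, $\kappa_i$ is the only generator of $E_i$, since otherwise the initial segment condition would put its normal measure on the sequence of $M_i\|\lambda_i$. Hence
\[
\nu(E_i)=(\kappa_i^+)^N\quad\text{and}\quad\lambda_i=(\kappa_i^{++})^N.
\]
As the indices increase, we have $\nu(E_i)\leq\kappa_j$ for $i<j<\theta$. So $T$ is linear up to $\theta$. In particular only finitely many of these steps drop, and each of the others uses the first total extender of the current model.

The first step drops to an element of $M$. Moreover $\theta<\gamma$, since the $\lambda_i$ are bounded by the largest cardinal of $N$. Thus $M_\theta$ is obtained from an element of $M$ by an absolute recursion of length less than $\gamma$, whose parameters are the finitely many pairs $(i,\lambda_i)$ at which a drop occurs. Since $M\models\ZFC^-$, we obtain $M_\theta\in M$. But $M_\theta$ has height at least $\gamma$, a contradiction.
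\end{proof}

\begin{lemma}\label{levels}
Suppose that $\omega\leq\alpha<\omega_1$ and that $x\in M^\infty$ is a subset of $\alpha$. Then there is a plain mouse $P$ with $x,\alpha\in P$ and with largest cardinal $\kappa\leq\alpha$ such that $P$ has size $\kappa$ in $L[P]$.
\end{lemma}

\begin{proof}
Let $\kappa$ be the cardinality of $\alpha$ in $M^\infty$. Choose a level $R$ of $M^\infty$ with $x,\alpha\in R$ which projects to $\kappa$. By soundness, a surjection from $\kappa$ onto $R$ is definable over $R$. Let $\gamma$ be least such that $P=M^\infty\|\gamma$ satisfies $\ZFC^-$ and $R\in P$.

In any premouse $M$, the structure $M\|\lambda$ satisfies $\ZFC^-$ if $\lambda$ is a successor cardinal of $M$ or the index of an extender. So by the minimality of $\gamma$, we have $\gamma\leq(\kappa^+)^{M^\infty}<\omega_1$, the largest cardinal of $P$ is $\kappa$, and $P$ has no extenders beyond those of $R$. Thus $P$ is the first level of $L(R)$ above $R$ which satisfies $\ZFC^-$, and by condensation it has size $\kappa$ in $L(R)=L[P]$. A measurable cardinal of $P$ would be less than $\kappa$ and hence measurable in $M^\infty$. Therefore $P$ is plain.

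To see that $P$ is iterable, suppose that $T$ is a nontrivial tree on $P$ and let $\rho$ be as in Lemma \ref{drop}. Let $\eta<\omega_1$ be the first step of the iteration $\langle M^\xi\mid\xi\in\Ord\rangle$ which uses a measure with index above $\rho$. This index is a cardinal of $M^\infty$, so $M^\eta$ and $M^\infty$ agree below $(\rho^+)^{M^\infty}$. By Lemma \ref{drop}, all critical points in $T$ are at least $\rho$, and each branch begins with a drop to a level below $(\rho^+)^{M^\infty}$. Hence the first $\eta$ steps of the iteration, followed by $T$, form a normal tree on $M_1^{\#}$. Since $\eta$ depends only on $E_0$, the strategy for $M_1^{\#}$ induces a strategy for $P$.
\end{proof}

\subsection{The characterization}

\begin{thm}\label{main}
Suppose that $M_1^{\#}$ exists and is $\omega_1+1$-iterable. Suppose that $\alpha$ is countable and $x\subseteq\alpha$. Then the following are equivalent.
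\begin{enumerate}[label=(\alph*),leftmargin=2pc]
\item $x\in M^\infty$.
\item $x\in L[z]$ for some recognizable $z\subseteq\alpha$.
\item $x\in\CC_\alpha$.
\end{enumerate}
In particular, $\CC_\omega=\mathcal P(\omega)\cap M_1$.
\end{thm}

\begin{proof}
If (b) holds, then the sequence $x,z,\emptyset$ witnesses (c). If (c) holds, then (a) follows by finitely many applications of Lemma \ref{upper}.

Suppose that (a) holds. We can assume that $\alpha$ is infinite. By \emph{the code} of a plain premouse $N$ we mean the first subset of its largest cardinal, in the canonical well-order of $L[N]$, which codes a structure isomorphic to $N$ via G\"odel pairing, if there is one. A model which believes that $u$ is the code of $N$ is right about this. The mouse $P$ from Lemma \ref{levels} has a code $z\subseteq\alpha$, and $x\in P\in L[z]$.

Let $\gamma$ be the height of $P$, and let $\psi(u,\gamma)$ state that $u$ is the code of a plain mouse of height $\gamma$. Then $\psi(z,\gamma)$ holds. Suppose that $W$ is a countable model with $z,\gamma\in W$ and that $N$ witnesses $\psi(u,\gamma)$ in $W$. Then $P\in W$, since $z\in W$. Moreover $P$ is countable in $W$, since it has the same height as $N$. By Lemmas \ref{coiterable} and \ref{equal} we have $N=P$, and so $u=z$. Hence $z$ is recognizable by Lemma \ref{test}.
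\end{proof}

As in \cite{CSW}, the case $\alpha=\omega$ can be restated as $\CC_\omega=Q_3$, since the reals of $M_1$ are known to form the set $Q_3$ of \cite{KMS} (see \cite{St95}).

\section{Conclusion and a question}

The proof separates the recognition of a mouse into two tasks. Lemma \ref{coiterable} shows that the mouse can be compared with any rival, and it is the only place where $1$-smallness matters. Lemma \ref{equal} shows that a single ordinal, the height, then forces equality.

Carl, Schlicht and Welch ask whether machines with access to the operator $x\mapsto M_1^{\#}(x)$ stand in the same relation to $M_2$. This suggests the following question.

\begin{question}
Does Lemma \ref{coiterable} hold for $2$-small premice if $W$ is closed under the true $M_1^{\#}$-operator, and does this yield the analogue of Theorem \ref{main} for $M_2$?
\end{question}

\end{document}
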